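\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}

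\begin{document}

\title{A direct construction of generalized dissipative solutions\\ to free boundary compressible viscous models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbatiello and Donatelli on the existence of generalized dissipative solutions for congested non-Newtonian flows with inflow and outflow. The velocity is explicit, the density solves a linear equation, and the Reynolds stress is found by one integration. The proof uses the fact that their definition does not prescribe the initial momentum. We show that the theorem becomes false if this condition is added. We also show, by an explicit scheme and a single limit, that it can be added whenever the initial and inflow densities are bounded away from the congestion threshold.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain and $T>0$. The subject of this note is the system
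\begin{subequations}\label{system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\bS+\nabla\pi&=0,\\
0\le\vr\le1,\qquad \pi\ge0,\qquad (\vr-1)\pi&=0,\\
\Div\vu&=0\quad\text{on }\{\vr=1\},
\end{align}
\end{subequations}
for a density $\vr$, a velocity $\vu$ and a pressure $\pi$ on $(0,T)\times\Omega$. The viscous stress $\bS$ is tied to the symmetric gradient $\bD\vu$ by a convex potential $F$, and the fluid may cross the boundary.

The model goes back to Lions and Masmoudi \cite{LM}. For Newtonian fluids, weak solutions arise as limits of compressible flows with a stiff pressure \cite{LM,PZ}, also in the presence of inflow and outflow \cite{PWZ}. For general $F$, Abbatiello and Donatelli \cite[Theorem 2.5]{AD} obtain \emph{generalized dissipative solutions}. In this notion, adapted from \cite{AFN}, the momentum equation contains an additional positive semidefinite stress $\fR$. Their argument is the only one we know. It involves four nested limits, strong compactness of the approximate densities and several estimates of the pressure.

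We prove their theorem, for all of their data, without approximating the nonlinear system. A velocity with $\Div\vu\ge0$ preserves the bound $\vr\le1$, and any bounded force is the divergence of a positive semidefinite stress. So only the energy inequality needs attention. We satisfy it by bringing a solenoidal vortex of amplitude $A$ quickly to rest. This releases energy of order $A^2$ and requires a stress whose time integral is of order $A$.

This argument uses a feature of the definition in \cite{AD}. The initial momentum $\vm_0$ is listed among the data, but the equality $\vr\vu(0)=\vm_0$ is not among the conditions on a solution. We therefore examine what happens when it is added. For general data the theorem is then false. For data bounded away from the threshold $\vr=1$ it remains true, and we prove this by penalizing the maximal rate of compression. The limitations of these results are stated in Remark \ref{scope}.

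Several ingredients are borrowed. Absorbing a residual into a semidefinite stress is the idea behind the subsolutions of De Lellis and Sz\'ekelyhidi \cite{DS}. Controlling the density of a non-Newtonian fluid through $\|\Div\vu\|_{L^\infty}$ appears in Feireisl, Liao and M\'alek \cite{FLM}. The treatment of the viscous and convective terms by convexity comes from \cite{AFN}. The two lemmas of Section \ref{sec:cont} are known \cite{CDS,LM}, and we include their proofs.

Section \ref{sec:form} contains the setting and the statements. Section \ref{sec:cont} deals with the linear equation of continuity, and Section \ref{sec:exist} proves the existence theorem. Sections \ref{sec:mom} and \ref{sec:comp} concern the initial momentum and are not needed for that proof.

\section{Formulation of the problem and main results}\label{sec:form}

The hypotheses are those of \cite{AD}. As in Section 4.4 of that paper, $\Omega$ is of class $C^2$. We write $f^\pm=\max\{\pm f,0\}$ and omit $\mathrm{d}x$, $\mathrm{d}S_x$ and $\mathrm{d}t$ from integrals.

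\subsection{Viscous stress}
The potential $F:\R^{3\times3}_{\rm sym}\to[0,\infty)$ is convex, and for some $\mu>0$, $q>1$,
\begin{equation}\label{hypF}
F(0)=0,\qquad F(\bD)\ge\mu\big|\bD-\tfrac13(\tr\bD)\bI\big|^q\quad\text{if }|\bD|>1.
\end{equation}
Its conjugate $F^*$ is nonnegative and vanishes at $0$. It is superlinear because $F$ is finite.

\subsection{Initial data}
We are given $\vr_0$ and $\vm_0=\vr_0\vu_0$ with
\begin{equation}\label{hyp0}
0\le\vr_0\le1,\qquad 0<\int_\Omega\vr_0<|\Omega|,\qquad \vm_0\in L^2(\Omega;\R^3),\qquad \vr_0|\vu_0|^2\in L^2(\Omega).
\end{equation}

\subsection{Boundary data}
Let $\vu_B\in C^2(\partial\Omega;\R^3)$ and $\vr_B\in C^1(\partial\Omega)$. With $\mathbf n$ the outer normal, put $\kappa=\vu_B\cdot\mathbf n$, $\Gamma_{\rm in}=\{\kappa<0\}$ and $\Gamma_{\rm out}=\{\kappa\ge0\}$. We assume
\begin{equation}\label{hypB}
\int_{\partial\Omega}\kappa\ge0,\qquad \inf_{\Gamma_{\rm in}}\vr_B>0,\qquad \vr_B\le1\ \text{ on }\Gamma_{\rm in}.
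\end{equation}
An \emph{admissible extension} is a field $\vb\in C^1(\Ob;\R^3)$ with $\vb=\vu_B$ on $\partial\Omega$ and $\Div\vb\ge0$. Every $C^2$ boundary field with nonnegative flux on a bounded $C^2$ domain has such an extension, even in $W^{2,s}$ for all finite $s$ \cite[Lemma 2.5]{PWZ}. In \cite{AD} one of them is chosen and again denoted by $\vu_B$.

\subsection{Definition of generalized dissipative solutions}
For an admissible extension $\vb$, set
\begin{align*}
E_\vb(\tau)&=\frac12\int_\Omega\vr|\vu-\vb|^2(\tau),\qquad\qquad \mathcal E_\vb=\frac12\int_\Omega\vr_0|\vu_0-\vb|^2,\\
W_\vb(\tau)&=\int_0^\tau\!\!\int_\Omega\Big[F(\bD\vu)+F^*(\bS)-\bS:\nabla\vb+\vr\big((\vu\cdot\nabla)\vb\big)\cdot(\vu-\vb)\Big]\\
&\quad+\int_0^\tau\!\!\int_{\Ob}\nabla\vb:\mathrm{d}\fR(t)+\int_{(0,\tau)\times\Omega}\Div\vb\dd\pi .
\end{align*}
The two convective terms of \cite{AD} are merged here, as in \cite{PWZ}. At a given time, $E_\vb$ is computed from $\vr$ and $\vm=\vr\vu$ as $\frac12\int_\Omega|\vm-\vr\vb|^2/\vr$, with $0/0=0$. The constant $\overline d>0$ below depends only on the dimension in \cite{AD}. Our results hold for any prescribed value of it.

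\begin{Definition}[{\cite[Definition 2.2]{AD}}]\label{def}
We call $(\vr,\vu,\bS,\pi)$ a generalized dissipative solution of \eqref{system} if there is a Reynolds stress $\fR$ for which the following hold.
\begin{enumerate}
\item[(i)] We have $0\le\vr\le1$ and, for all $1<\gamma<\infty$,
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega))\cap L^\gamma(0,T;L^\gamma(\partial\Omega;|\kappa|\dd S_x)),\\
\vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^3)),\qquad \vu-\vb\in L^q(0,T;W^{1,q}_0(\Omega;\R^3)),\\
\bS\in L^1((0,T)\times\Omega;\R^{3\times3}_{\rm sym}),\qquad \fR\in L^\infty(0,T;\mathcal M^+(\Ob;\R^{3\times3}_{\rm sym})),
\end{gather*}
where $\mathcal M^+$ denotes positive semidefinite measures. The pressure is a nonnegative, locally finite measure on $(0,T)\times\Omega$ with $(\vr-1)\pi=0$, and $\Div\vu=0$ a.e.\ on $\{\vr=1\}$.
\item[(ii)] We have $\vr(0)=\vr_0$ and, for $\tau=T$ and all $\varphi\in C^1([0,T]\times\Ob)$,
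\begin{equation}\label{cont}
\Big[\int_\Omega\vr\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\vr(\partial_t\varphi+\vu\cdot\nabla\varphi)-\int_0^\tau\!\!\int_{\partial\Omega}(\vr\kappa^+-\vr_B\kappa^-)\varphi .
\end{equation}
\item[(iii)] For all $\bphi\in C^1_c((0,T)\times\Omega;\R^3)$,
\begin{equation}\label{mom}
\int_0^T\!\!\int_\Omega\big[\vr\vu\cdot\partial_t\bphi+(\vr\vu\otimes\vu-\bS):\nabla\bphi\big]+\int\Div\bphi\dd\pi+\int_0^T\!\!\int_\Omega\nabla\bphi:\mathrm{d}\fR(t)=0.
\end{equation}
\item[(iv)] The energy satisfies
\begin{equation}\label{energy}
E_\vb(T)+W_\vb(T)+\frac1{\overline d}\tr\fR(T)(\Ob)\le E_\vb(0).
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
By weak continuity, (ii) gives \eqref{cont} for every $\tau\in[0,T]$. Since the definition does not require $\vr\vu(0)=\vm_0$, the initial energy in (iv) could mean either $E_\vb(0)$ or the energy $\mathcal E_\vb$ of the data. The next theorem covers both readings.
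\end{Remark}

\subsection{Main results}
The first result contains \cite[Theorem 2.5]{AD}.

\begin{Theorem}\label{T1}
Assume \eqref{hypF}--\eqref{hypB} and let $T>0$. There is a quadruplet which is a generalized dissipative solution of \eqref{system} for every admissible extension. Its Reynolds stress is a bounded function, weakly continuous in time. Moreover, for a suitable admissible extension $\vb$,
\begin{equation}\label{energy2}
E_\vb(\tau)+W_\vb(\tau)+\frac1{\overline d}\tr\fR(\tau)(\Ob)\le\mathcal E_\vb\qquad\text{for all }\tau\in[0,T].
\end{equation}
\end{Theorem}

The initial momentum cannot be added to this statement.

\begin{Proposition}\label{P1}
For any $\Omega$, $F$, $T$ and boundary data as above, there are initial data satisfying \eqref{hyp0} for which no generalized dissipative solution has $\vr\vu(0)=\vm_0$.
\end{Proposition}

It can be added if the data stay below the threshold, which is also assumed in \cite{PWZ}.

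\begin{Theorem}\label{T2}
Assume \eqref{hypF}--\eqref{hypB}, let $T>0$, and suppose that for some $r<1$
\begin{equation}\label{sub}
\vr_0\le r\ \text{ in }\Omega,\qquad \vr_B\le r\ \text{ on }\Gamma_{\rm in}.
\end{equation}
For every admissible extension $\vb$ there is a generalized dissipative solution with $\vr\vu(0)=\vm_0$. It satisfies $E_\vb+W_\vb\le\mathcal E_\vb$ on all of $[0,T]$. Its Reynolds stress is $\fR=\fR_c+p\bI$, with $\fR_c\ge0$ and $p\ge0$, and
\begin{equation}\label{energy3}
E_\vb(\tau)+W_\vb(\tau)+\tfrac12\tr\fR_c(\tau)(\Ob)\le\mathcal E_\vb\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
\end{Theorem}

\begin{Remark}\label{scope}
In both theorems $\pi=0$, and the forces that keep $\vr\le1$ are carried by $\fR$. The results thus show how permissive Definition \ref{def} is, and they give no information on a physical congestion pressure. In Theorem \ref{T2} we do not bound $p$ by the energy defect, and \eqref{energy} is obtained for the representative of the $L^\infty$ class $\fR$ with $\fR(T)=0$. One could ask for more, namely $\vr\vu(0)=\vm_0$ together with \eqref{energy2} at almost every time. Proposition \ref{P1} excludes this for general data, and we do not prove it under \eqref{sub}. The compatibility statement \cite[Theorem 2.6]{AD}, whose proof uses the energy inequality at intermediate times, is not considered here.
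\end{Remark}

\section{The equation of continuity}\label{sec:cont}

\begin{Lemma}\label{L1}
Let $\vu\in C([0,T];C^1(\Ob;\R^3))$ equal $\vu_B$ on $\partial\Omega$. Let $r>0$, with $0\le\vr_0\le r$ in $\Omega$ and $0\le\vr_B\le r$ on $\Gamma_{\rm in}$. Then there are $\vr\in C_{\rm weak}([0,T];L^2(\Omega))$ and a boundary density, also denoted by $\vr$, which satisfy $\vr(0)=\vr_0$, \eqref{cont} for all $\tau$, and
\[
0\le\vr(t)\le R(t):=r\exp\int_0^t\|(\Div\vu)^-\|_{L^\infty(\Omega)} .
\]
\end{Lemma}

\begin{proof}
We use the Robin approximation of \cite{CDS}. For $\ep>0$ put
\[
\mathcal L(w,\varphi)=\langle\partial_tw,\varphi\rangle+\int_\Omega(\ep\nabla w-w\vu)\cdot\nabla\varphi+\int_{\partial\Omega}\kappa^+w\varphi .
\]
The spatial part is bounded on $H^1(\Omega)$ and coercive up to a multiple of $\|w\|_{L^2}^2$. Lions' theorem on linear parabolic equations \cite[Chapter 3]{LMa} gives $\vr_\ep\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ with $\vr_\ep(0)=\vr_0$ and $\mathcal L(\vr_\ep,\varphi)=\int_{\partial\Omega}\vr_B\kappa^-\varphi$ for all $\varphi\in H^1$. If $\varphi\ge0$, then
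\[
\mathcal L(R,\varphi)=\int_\Omega(R'+R\Div\vu)\varphi+\int_{\partial\Omega}R\kappa^-\varphi\ \ge\ \mathcal L(\vr_\ep,\varphi)\ \ge\ 0 .
\]
So $w=\vr_\ep-R$ and $w=-\vr_\ep$ both satisfy $\mathcal L(w,w^+)\le0$ and $w^+(0)=0$. Young's inequality gives $\frac{\mathrm d}{\mathrm dt}\|w^+\|_{L^2}^2\le C_\ep\|w^+\|_{L^2}^2$. Hence $0\le\vr_\ep\le R$, and the same holds for the trace.

Now take $\varphi=\vr_\ep$. Since $2\int_\Omega\vr_\ep\vu\cdot\nabla\vr_\ep=\int_{\partial\Omega}\kappa\vr_\ep^2-\int_\Omega\vr_\ep^2\Div\vu$ is bounded, so is $\ep\int_0^T\!\int_\Omega|\nabla\vr_\ep|^2$. Thus $\ep\nabla\vr_\ep\to0$ in $L^2$. Along a subsequence, $\vr_\ep$ converges in $C_{\rm weak}([0,T];L^2)$ by the Arzel\`a--Ascoli theorem, and the traces converge weakly-$*$ in $L^\infty$. The limits satisfy \eqref{cont}.
\end{proof}

\begin{Lemma}\label{L2}
If $\vu\in C^1([0,T]\times\Ob;\R^3)$ and $0\le\vr\le1$ satisfy \eqref{cont}, then $\Div\vu=0$ a.e.\ on $\{\vr=1\}$.
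\end{Lemma}

\begin{proof}
Bounded solutions with a Sobolev velocity are renormalized \cite{DL}. That is, for $\beta\in C^1(\R)$,
\[
\partial_t\beta(\vr)+\Div(\beta(\vr)\vu)+(\vr\beta'(\vr)-\beta(\vr))\Div\vu=0\quad\text{in }\mathcal D'((0,T)\times\Omega).
\]
Take $\beta(\vr)=\vr^k/(k-1)$ and let $k\to\infty$. The first two terms tend to zero, and the third tends to $1_{\{\vr=1\}}\Div\vu$.
\end{proof}

\section{Existence of dissipative solutions}\label{sec:exist}

In this section we prove Theorem \ref{T1}.

\subsection{The velocity and the density}
Fix an admissible extension $\vU$, and a field $\vz\in C_c^\infty(\Omega;\R^3)$ with
\[
\Div\vz=0,\qquad\int_\Omega\vr_0|\vz|^2=1 .
\]
A multiple of $\operatorname{curl}(\chi x_2\mathbf e_3)$ will do, where the cut-off $\chi$ equals $1$ on a ball in which $\vr_0\not\equiv0$. For $A\ge1$ and $0<\delta<T$, to be chosen below, set
\[
\vu=\vU+a(t)\vz,\qquad a(t)=A\big((1-t/\delta)^+\big)^2,\qquad \bS=0,\qquad\pi=0 .
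\]
Then $\vu\in C^1([0,T]\times\Ob;\R^3)$ and $\Div\vu=\Div\vU\ge0$. Lemma \ref{L1} with $r=1$ gives a density $0\le\vr\le1$ satisfying (ii). The conditions on $\vr$, $\vu$, $\bS$ and $\pi$ in (i) follow from Lemmas \ref{L1} and \ref{L2}.

\subsection{The momentum equation}
Let $\mathbf g=\partial_t\vu+(\vu\cdot\nabla)\vu$ and $N(t)=\max_{\Ob}|\mathbf g(t,\cdot)|$. Extend $\mathbf f=\vr\mathbf g$ by zero outside $\Omega$. With $L=\operatorname{diam}\Omega$, define
\[
\fR=\operatorname{diag}(r_1,r_2,r_3),\qquad r_i(t,x)=LN(t)-\int_{-\infty}^0f_i(t,x+s\mathbf e_i)\dd s .
\]
Then $0\le r_i\le2LN$. So $\fR$ is bounded and positive semidefinite, and it inherits weak continuity in time from $\vr$. Since $\partial_ir_i=-f_i$,
\begin{equation}\label{divR}
\int_\Omega\fR:\nabla\bphi=\int_\Omega\vr\mathbf g\cdot\bphi\qquad\text{for all }\bphi\in C^1(\Ob;\R^3)\text{ vanishing on }\partial\Omega .
\end{equation}
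For $\bphi$ as in (iii), the choice $\varphi=\vu\cdot\bphi$ in \eqref{cont} gives
\[
\int_0^T\!\!\int_\Omega\big[\vr\vu\cdot\partial_t\bphi+\vr\vu\otimes\vu:\nabla\bphi+\vr\mathbf g\cdot\bphi\big]=0 .
\]
By \eqref{divR}, this is \eqref{mom}.

\subsection{The energy inequality}
Let $\vb$ be any admissible extension. Take $\varphi=\frac12|\vu-\vb|^2$ in \eqref{cont} and $\bphi=\vu-\vb$ in \eqref{divR}. This gives
\[
E_\vb(\tau)-E_\vb(0)=\int_0^\tau\!\!\int_\Omega\Big[\fR:\nabla(\vu-\vb)-\vr\big((\vu\cdot\nabla)\vb\big)\cdot(\vu-\vb)\Big].
\]
Hence $E_\vb(\tau)-E_\vb(0)+W_\vb(\tau)=\int_0^\tau\!\int_\Omega[F(\bD\vu)+\fR:\nabla\vu]$. Therefore the function
\[
G(\tau)=E_\vb(\tau)-E_\vb(0)+W_\vb(\tau)+\frac1{\overline d}\int_\Omega\tr\fR(\tau)
\]
is bounded on $[0,T]$ and does not depend on $\vb$. Condition (iv) says that $G(T)\le0$.

We evaluate $G(T)$ with $\vb=\vU$, for which $E_\vU(0)=A^2/2$ and $E_\vU(T)=0$. Below, $C$ is independent of $A$ and $\delta$, and $C_A$ is independent of $\delta$. We have $N\le C(1+|a'|+a^2)$ and $\int_0^T|a'|=A$, so
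\[
\int_0^T\!\!\int_\Omega|\fR|\le C(1+A+\delta A^2),\qquad\int_\Omega\tr\fR(T)\le C .
\]
The remaining integrands in $W_\vU$ are bounded by $C_A$ for $t<\delta$, and by $C$ for $t\ge\delta$. Thus
\[
G(T)\le-\tfrac12A^2+C(1+A)+\delta C_A .
\]
Choose $A$ so large that $\frac12A^2\ge C(1+A)+1$ and $A>\alpha:=\int_\Omega\vr_0(\vu_0-\vU)\cdot\vz$. Then choose $\delta$ with $\delta C_A\le1$. This proves (iv) for every admissible extension.

Finally, $\vb=\vU+\lambda\vz$ is admissible for every $\lambda\in\R$, and
\[
\mathcal E_\vb-E_\vb(0)=\mathcal E_\vU-\tfrac12A^2+\lambda(A-\alpha).
\]
For large $\lambda$ this exceeds $\sup_{[0,T]}G$, which gives \eqref{energy2}. Theorem \ref{T1} is proved.\qed

\section{Solutions with prescribed initial momentum}\label{sec:mom}

We now prove Theorem \ref{T2}. The extension $\vb$ is fixed throughout. We apply a pressure of mass $\Lambda$ at a point where the fluid is compressed fastest. The energy then bounds $\Lambda\int_0^T\|(\Div\vu)^-\|_{L^\infty}$ independently of $\Lambda$, so a large but fixed $\Lambda$ keeps the density below $1$.

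\subsection{The approximating problem}
Let $X_1\subset X_2\subset\dots$ be finite-dimensional subspaces of $C_c^\infty(\Omega;\R^3)$ whose union is dense in $C_c^1(\Omega;\R^3)$ for the $C^1$ norm. Let $\sigma(\bD)$ be the element of least norm in $\partial F(\bD)$. The map $\sigma$ is Borel and locally bounded, and $\sigma(\bD):\bD=F(\bD)+F^*(\sigma(\bD))$.

Fix $\Lambda>0$, $n\in\mathbb N$ and a uniform grid $t_j=jh$ of $[0,T]$. Define $\vv^0\in X_n$ by
\begin{equation}\label{v0}
\int_\Omega(\vr_0+\tfrac1n)\vv^0\cdot\bphi=\int_\Omega\vr_0(\vu_0-\vb)\cdot\bphi\qquad\text{for all }\bphi\in X_n .
\end{equation}
Given $\vv^j\in X_n$ and $\vr(t_j)$, put on $[t_j,t_{j+1})$
\[
\vv=\vv^j,\qquad\vu=\vb+\vv,\qquad\bS=\sigma(\bD\vu),\qquad\omega=\max_{\Ob}(\Div\vu)^- .
\]
If $\omega=0$, let $p=0$. Otherwise let $p$ be $\Lambda$ times the Dirac mass at a point where $\Div\vu=-\omega$. In both cases
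\begin{equation}\label{work}
\int_{\Ob}\Div\vu\dd p=-\Lambda\omega .
\end{equation}
Continue $\vr$ to $[t_j,t_{j+1}]$ by Lemma \ref{L1}. Then define $\vv^{j+1}\in X_n$ by requiring, for all $\bphi\in X_n$,
\begin{equation}\label{step}
\int_\Omega(\vr(t_{j+1})+\tfrac1n)(\vv^{j+1}-\vv^j)\cdot\bphi
=\int_{t_j}^{t_{j+1}}\Big(\int_{\Ob}\Div\bphi\dd p-\int_\Omega\big[\vr((\vu\cdot\nabla)\vu)\cdot\bphi+\bS:\nabla\bphi\big]\Big).
\end{equation}
Both \eqref{v0} and \eqref{step} are linear systems with positive definite matrices, so the scheme is well defined. We let $\vv(T)$ be the last iterate. Lemma \ref{L1}, and \eqref{cont} with $\varphi=1$, give
\begin{equation}\label{rho}
0\le\vr(t)\le r\exp\int_0^t\omega,\qquad\int_\Omega\vr(t)\le|\Omega|+T\int_{\partial\Omega}\kappa^- .
\end{equation}

\subsection{Uniform estimates}
Let $E(t)=\frac12\int_\Omega(\vr+\frac1n)|\vv|^2(t)$, and let $W$ be the quantity $W_\vb$ computed with $\fR=p\bI$ and $\pi=0$. Taking $\bphi=\vv^0$ in \eqref{v0} shows that $E(0)\le\mathcal E_\vb$. Now add \eqref{step} with $\bphi=\vv^j$ to \eqref{cont} on $[t_j,t_{j+1}]$ with $\varphi=\frac12|\vv^j|^2$. By \eqref{work} and the identity for $\sigma$,
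\begin{equation}\label{disc}
\big[E+W\big]_{t_j}^{t_{j+1}}+\Lambda\int_{t_j}^{t_{j+1}}\omega=e_j:=\frac12\int_\Omega(\vr(t_{j+1})+\tfrac1n)|\vv^{j+1}-\vv^j|^2 .
\end{equation}

We have $p\Div\vb\ge0$ and $\bS:\nabla\vb\le\frac12F^*(\bS)+\frac12F(2\bD\vb)$. By the mass bound in \eqref{rho}, the convective term of $W$ is at most $C(1+E)$ in absolute value at each time. Hence there is $c\ge\mathcal E_\vb+1$, independent of $\Lambda$, $n$ and $h$, such that
\begin{equation}\label{lower}
\mathcal E_\vb+1-W(\tau)\le c+c\int_0^\tau E-\frac12\int_0^\tau\!\!\int_\Omega\big[F(\bD\vu)+F^*(\bS)\big].
\end{equation}
Put $K=ce^{cT}$, and fix $\Lambda$ once and for all so that $re^{K/\Lambda}<1$.

We show by induction that $E(t_j)\le K$ for all $j$ if $h$ is small. This holds for $j=0$. Suppose that $E(t_i)\le K$ for $i\le j$. Write $C_n$ for constants that may depend on $n$, $K$ and $\Lambda$, but not on $h$ or $j$. All norms on $X_n$ are equivalent, so $\|\vv^i\|_{C^1}\le C_n$ for $i\le j$. Then \eqref{step} gives $\|\vv^{i+1}-\vv^i\|_{C^1}\le C_nh$, whence $e_i\le C_nh^2$. Also, $E$, $W$ and $\Lambda\int_0^t\omega$ vary by at most $C_nh$ on $[t_i,t_{i+1})$; for $E$ this follows from \eqref{cont}. Summing \eqref{disc}, we find for $\tau\le t_{j+1}$
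\begin{equation}\label{approxE}
E(\tau)+W(\tau)+\Lambda\int_0^\tau\omega\le\mathcal E_\vb+C_nh .
\end{equation}
If $C_nh\le1$, then \eqref{lower} and Gronwall's lemma yield
\begin{equation}\label{bound}
E(\tau)+\frac12\int_0^\tau\!\!\int_\Omega\big[F(\bD\vu)+F^*(\bS)\big]+\Lambda\int_0^\tau\omega\le K .
\end{equation}
This closes the induction. Thus \eqref{approxE} and \eqref{bound} hold on $[0,T]$, and \eqref{rho} gives
\begin{equation}\label{below}
0\le\vr\le re^{K/\Lambda}<1 .
\end{equation}

Next, add \eqref{step} to \eqref{cont} with $\varphi=(\vb+\vv^j)\cdot\bphi$, sum over $j$, and use \eqref{v0}. For $\bphi\in X_n$ and every grid time $\tau$ we obtain
\begin{equation}\label{approxM}
\int_\Omega(\vr\vu+\tfrac1n\vv)(\tau)\cdot\bphi=\int_\Omega\vm_0\cdot\bphi+\int_0^\tau\Big(\int_\Omega(\vr\vu\otimes\vu-\bS):\nabla\bphi+\int_{\Ob}\Div\bphi\dd p\Big).
\end{equation}
At all other times \eqref{approxM} holds with an error of at most $C_nh\|\bphi\|_{C^1}$. We choose $h=h_n$ so that $C_nh_n\le1/n$ here and in \eqref{approxE}. From now on the approximations carry the index $n$.

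\subsection{Limit in the equation of continuity}
We use the trace-free Korn inequality: for $1<q<\infty$ and $\vv\in C_c^\infty(\R^3;\R^3)$,
\[
\|\nabla\vv\|_{L^q}\le C\big\|\bD\vv-\tfrac13(\Div\vv)\bI\big\|_{L^q}.
\]
It follows from Mikhlin's multiplier theorem, since the operator on the right has an injective symbol. With \eqref{hypF} and \eqref{bound}, it bounds $\vv_n$ in $L^q(0,T;W^{1,q}_0)$.

The stresses $\bS_n$ are equi-integrable because $F^*$ is superlinear. The momenta $\vr_n\vu_n$ are bounded in $L^2$ uniformly in time, so the $\vr_n$ are weakly equicontinuous by \eqref{cont}. Along a subsequence,
\begin{gather*}
\vr_n\to\vr\ \text{ in }C_{\rm weak}([0,T];L^2),\qquad\vu_n\rightharpoonup\vu\ \text{ in }L^q(0,T;W^{1,q}),\qquad\bS_n\rightharpoonup\bS\ \text{ in }L^1,\\
\vr_n\vu_n\otimes\vu_n\overset{*}{\rightharpoonup}\mathfrak M,\qquad p_n\overset{*}{\rightharpoonup}p\ge0\qquad\text{in }L^\infty(0,T;\mathcal M(\Ob)),
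\end{gather*}
and the boundary densities converge weakly-$*$ in $L^\infty$.

Bounded subsets of $L^\infty(\Omega)$ are precompact in the dual of $W_0^{1,q}(\Omega)$. Hence $\vr_n\to\vr$ in that dual space, uniformly in time. It follows that $\vr_n\vu_n\to\vr\vu$ in distributions, and so weakly-$*$ in $L^\infty(0,T;L^2)$. This proves (ii). The bound \eqref{below} persists in the limit, so $\{\vr=1\}$ is a null set. We take $\pi=0$.

\subsection{Limit in the momentum equation and in the energy inequality}
For $\xi\in\R^3$ and any bounded measurable $\zeta$, we have $\vr_n(\vu_n\cdot\xi)^2\ge2\zeta\vr_n\vu_n\cdot\xi-\zeta^2\vr_n$. Let $n\to\infty$, and then let $\zeta$ run through the truncations of $\vu\cdot\xi$. This gives $\fR_c:=\mathfrak M-\vr\vu\otimes\vu\ge0$. Therefore
\[
\fR:=\fR_c+p\bI\in L^\infty(0,T;\mathcal M^+(\Ob;\R^{3\times3}_{\rm sym})).
\]

Fix $\tau\in[0,T]$. By \eqref{bound}, $\frac1n\vv_n(\tau)\to0$ in $L^2$. The right side of \eqref{approxM} converges for each $\bphi\in\bigcup_nX_n$. Hence $\vr_n\vu_n(\tau)$ converges weakly in $L^2$ to a field $\vm(\tau)$ satisfying
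\[
\int_\Omega\vm(\tau)\cdot\bphi=\int_\Omega\vm_0\cdot\bphi+\int_0^\tau\Big(\int_\Omega(\vr\vu\otimes\vu-\bS):\nabla\bphi+\int_\Omega\nabla\bphi:\mathrm d\fR(t)\Big).
\]
By density this holds for all $\bphi\in C_c^1(\Omega;\R^3)$. Thus $\vm$ is a representative of $\vr\vu$ in $C_{\rm weak}([0,T];L^2)$, with $\vm(0)=\vm_0$. Integrating against $\eta'(\tau)$, with $\eta\in C_c^1(0,T)$, gives \eqref{mom} for products $\eta\bphi$, and then for all test functions by density. This completes (i) and (iii).

In $W_n(\tau)$, the integrals of $F$ and $F^*$ are weakly lower semicontinuous. The other terms converge, with $\fR_c$ arising from the convective term and $p\bI$ from the pressure. So $W_\vb(\tau)\le\liminf W_n(\tau)$, and \eqref{approxE} gives
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac12\int_\Omega\vr_n|\vu_n-\vb|^2(\tau)\le\mathcal E_\vb-W_\vb(\tau)\qquad\text{for all }\tau\in[0,T].
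\end{equation}
The kinetic energy is a convex lower semicontinuous function of $(\vr,\vm)$, and both converge weakly at every time. Hence $E_\vb+W_\vb\le\mathcal E_\vb=E_\vb(0)$ on $[0,T]$. With the representative $\fR(T)=0$, this is (iv).

Finally, as functions of $\tau$, the energies in \eqref{limsup} converge weakly-$*$ in $L^\infty(0,T)$ to $E_\vb+\frac12\tr\fR_c(\Ob)$. By Fatou's lemma, this limit is almost everywhere at most their upper limit, which proves \eqref{energy3}. Theorem \ref{T2} is proved.\qed

\section{Compatibility of the initial data}\label{sec:comp}

It remains to prove Proposition \ref{P1}. Take a ball $O$ with $\overline O\subset\Omega$ and a nonnegative $\phi\in C_c^\infty(O)$, not identically zero. Set
\[
\vr_0=1\ \text{ in }O,\qquad\vr_0=\tfrac12\ \text{ in }\Omega\setminus O,\qquad\vm_0=\nabla\phi .
\]
These data satisfy \eqref{hyp0}. For any generalized dissipative solution, \eqref{cont} and $\vr\le1$ give
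\[
\frac1\tau\int_0^\tau\!\!\int_\Omega\vr\vu\cdot\nabla\phi=\frac1\tau\int_O(\vr(\tau)-1)\phi\le0\qquad\text{for all }\tau\in(0,T].
\]
Since $\vr\vu$ is weakly continuous, letting $\tau\to0$ yields $\int_\Omega\vr\vu(0)\cdot\nabla\phi\le0$. But $\int_\Omega\vm_0\cdot\nabla\phi=\int_\Omega|\nabla\phi|^2>0$. Hence $\vr\vu(0)\ne\vm_0$.\qed

\end{document}
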